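# Online Navigation among Convex Obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deterministic online strategies for a robot that has to reach a target at distance $n$ among unknown convex obstacles, each containing a disc of diameter 1. Our main contribution is an $O(\sqrt n\log^2 n)$-competitive strategy for the case that the target is a wall. This is optimal up to the logarithmic factor and improves on a randomized bound of $O(n^{3/4})$. For a point target we prove a lower bound of $\Omega(n)$. It already holds for slightly tilted rectangles, and it is tight for rectangles.

## 1 Introduction

One of the oldest problems in online motion planning is to reach a known target through an unknown scene. A *scene* is a finite set of convex polygons with disjoint interiors, each containing a disc of diameter 1. The robot is a point that starts in $s$, knows its coordinates and must avoid the interiors of the obstacles. Its target is a point $t$ or a straight line, the *wall*, at Euclidean distance $n\ge2$ from $s$. A *tactile* robot notices an obstacle only when blocked by it, and can then follow its boundary. A robot with *vision* sees along all unobstructed segments.

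Let $\mathrm{OPT}$ be the length of a shortest obstacle-avoiding path to the target. A strategy is $\mathcal C(n)$-competitive if it never walks more than $\mathcal C(n)\cdot\mathrm{OPT}$.

For axis-parallel rectangles the deterministic ratio has long been known. Papadimitriou and Yannakakis [13] proved a lower bound of $\Omega(\sqrt n)$, and Blum, Raghavan and Schieber [5] matched it, both for an axis-parallel wall and for a point. Berman et al. [3] reached $O(n^{4/9}\log n)$ with randomization.

Blum et al. left it open to extend their wall strategy, and with it point-to-point navigation, to general convex obstacles. They do treat such obstacles inside a bounded room. For the wall, the best result we know of is the randomized $O(n^{3/4})$-competitive strategy of Berman and Karpinski [4].

Convex obstacles cause two new difficulties. Following a slanted edge can take the robot away from the wall. Moreover, an obstacle can be a needle whose thick part is far away, so passing it may yield almost no progress.

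Georges, Hoffmann and Kriegel [9] met such needles in a different problem, the exploration of polygons with holes. They call a hole *safe* if encircling it is affordable and *critical* otherwise. They show that a critical hole must have a sharp apex, and handle it by building a fence. This hybrid approach is our starting point. In our setting, an obstacle that is expensive to encircle compared with its width must extend far into territory that the robot has not visited. The robot can use this information without paying to verify it.

We answer both parts of the question of Blum et al. In Section 2 we show that their bound for point targets does not extend: an arbitrarily small tilt of the rectangles raises the ratio from $\Theta(\sqrt n)$ to $\Theta(n)$. For walls the bound does extend, up to a factor $\log^2n$. We call the strategy CONAV, for *COnvex obstacle NAVigation*.

Section 3 describes how CONAV passes one obstacle. Phase 1 learns a way around it by doubling [1]. Phase 2 classifies it as safe or critical. A critical obstacle yields a fence, an interval of heights that the optimal path has to dodge. We simulate a randomized *evader* that dodges all fences, and use its distribution in a potential that tells the robot on which side to pass.

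In Section 4 we combine these steps and bound the competitive factor. The only nonelementary result we use is the known upper bound for metrical task systems [6, 7], stated in Appendix A.2. Logarithms are to base 2.

## 2 Lower Bound for a Point Target

**Theorem 1.** *Let the target be a point.*

1. *For every $\varepsilon\in(0,1]$, every deterministic strategy, even with vision, has competitive ratio $\Omega(n)$ among rectangles tilted by an angle of at most $\varepsilon$ against the axes. The constant does not depend on $\varepsilon$.*
2. *Among rectangles of arbitrary orientation, a tactile robot can achieve ratio $O(n)$.*

*Proof.* The second part is a routine argument, given in Appendix A.1.

For the first part, the adversary keeps the unexplored region convex. Whenever the robot touches this region, a thin cap is cut off and a brick is placed inside it. As with the minimal caps of convex geometry, compare [12], the chord is bisected by a prescribed point. The robot thus pays for the *area* it removes, whereas an optimal path slips through where the boundary is curved.

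Put $c=40$, $H=20c$ and $A=225n^2/\varepsilon$. We may assume $n\ge5H$. Let $s=(0,0)$ and $t=(0,n)$.

*Blocking the view.* Take the Pythagorean tiling by axis-parallel squares of sides 2 and 4. Its edges form maximal segments of length 6, so every segment of length 7 meets the interior of a tile. By periodicity and compactness, this stays true if all tiles are shrunk slightly. Shrink them, and delete the at most two squares containing $s$ or $t$. We call the remaining squares the *fog*.

A segment of length $c$ contains three subsegments of length 7 at mutual distance at least 7. Each deleted square meets at most one of them. Hence every segment of length $c$ meets the interior of a fog square.

*Placing the bricks.* We build convex $\varepsilon$-Lipschitz functions $g_0\le g_1\le\dots$, starting from

$$g_0(x)=\begin{cases}0,&|x|\le A,\\ \varepsilon(|x|-A)^2/(2A),&A\le|x|\le2A,\\ \varepsilon(|x|-3A/2),&|x|\ge2A.\end{cases}$$

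Stage $i\ge1$ begins when the robot first touches the graph of $g_{i-1}$, say at abscissa $x_i$. Since $g_{i-1}$ tends to infinity in both directions, there is an $\ell_i>0$ with

$$g_{i-1}(x_i-\ell_i)+g_{i-1}(x_i+\ell_i)-2g_{i-1}(x_i)=2H.$$

The Lipschitz condition gives $\ell_i\ge H$. Let $\Lambda_i$ be the affine function that agrees with $g_{i-1}$ at $x_i\pm\ell_i$, and put $g_i=\max(g_{i-1},\Lambda_i)$.

The function $\Lambda_i-g_{i-1}$ is concave, vanishes at $x_i\pm\ell_i$ and equals $H$ at $x_i$. So it is at most $2H$ everywhere and at least $H/2$ for $|x-x_i|\le\ell_i/2$. The areas $V_i=\int(g_i-g_0)$ satisfy

$$H^2\le V_i-V_{i-1}\le4H\ell_i.\tag{1}$$

The brick $B_i$ is the rectangle of width 1 whose center line is the graph of $\Lambda_i-H/4$ over $|x-x_i|\le\ell_i/4$. We add it to the scene and delete all fog squares that meet it. It lies in the parallelogram

$$P_i=\{(x,y):\ |x-x_i|\le\ell_i/2,\ \ |y-\Lambda_i(x)+H/4|\le1\}.$$

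All points of $P_i$ satisfy

$$g_{i-1}(x)+4c<y<g_i(x)-4c.\tag{2}$$

In particular, the parallelograms are pairwise disjoint.

These changes never contradict what the robot has seen. Indeed, $y-g_i(x)$ is a 2-Lipschitz function on the plane. By (2), no brick of any stage deletes a square that meets the band $0\le y-g_i(x)\le2c$. A segment crossing this band contains a piece of length $c$ inside it, so the band is opaque. Until the end of stage $i$ the robot stays on or below the graph of $g_i$, and all later changes take place above the band.

*The robot's cost.* Whenever $V_{i-1}<nA$, convexity gives $2A\,g_{i-1}(0)\le V_{i-1}<nA$. Then $g_i(0)<n/2+2H<n$, so the robot must finish stage $i$ before it reaches $t$.

We stop the construction at the end of the first stage with $V_i\ge nA$, or earlier if the robot has already walked distance $nA$. By (1) there are finitely many stages. Let $N$ be the last one, so that $V_{N-1}<nA$. The robot has seen only a bounded region, so we may discard all but finitely many fog squares.

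In stage $i$ the robot starts below the midpoint of the center line of $B_i$. To reach the graph of $g_i$ it must move sideways by at least $\ell_i/4$. By (1), it walks at least $nA/(16H)$ in total.

*The optimal cost.* We construct a path of length $O(A)$ from $t$ to $s$, at first ignoring the fog. Since $V_{N-1}<nA$, some $x^*\in[4A/3,5A/3]$ satisfies

$$g_N(x^*)-g_0(x^*)\le3n+2H\le4n.$$

Go straight from $t$ to $(x^*,g_N(x^*))$. This segment has length $O(A)$. It lies on or above the graph of $g_N$, so it avoids all bricks.

Now let $D(x,y)=y-\varepsilon(x-A)^2/(2A)$, which currently lies in $[0,4n]$. Move downwards. On meeting the top edge of some $P_i$, follow it to its end in a direction in which $D$ does not increase, and continue downwards along the vertical side of $P_i$. Stop as soon as $D=0$.

Along an edge, a horizontal displacement $\Delta$ changes $D$ by $\beta\Delta-\varepsilon\Delta^2/(2A)$ for some $\beta$, and our choice of direction ensures $\beta\Delta\le0$. Hence $\sum\Delta^2\le8An/\varepsilon$. Each vertical side lowers $D$ by 2, so at most $2n+1\le3n$ edges are used. By Cauchy–Schwarz,

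$$\sum|\Delta|\le\sqrt{24An^2/\varepsilon}\le A/3.$$

The vertical moves total at most $4n$. The descent therefore has length $O(A)$ and stays within $A\le x\le2A$. It ends on the graph of $g_0$, which we follow to $s$.

Finally, walk around each fog square that this path enters. The squares are disjoint from each other and from the bricks, so this is possible and at most doubles the length. Thus $\mathrm{OPT}=O(A)$, and the ratio is $\Omega(n)$. ∎

## 3 CONAV: Passing One Convex Obstacle

From now on the robot is tactile, $s$ is the origin and the wall is the line $x=n$. We call $y$ the *height*. The strategy works with a guess $L\ge n$ for $\mathrm{OPT}$. Its guiding principle is that every move is paid for by an increase of one bounded potential.

### 3.1 How to Evade Fences

As in the work on aligned rectangles [3, 5, 13], we view the height of the optimal path as a point on a line that dodges intervals. A sequence of open intervals $I_1,\dots,I_k$ is *$L$-passable* if there are numbers $f_0=0$ and $f_i\notin I_i$ with $\sum_i|f_i-f_{i-1}|\le L$. Given $\tau>0$, a *fence* is a bounded open interval of length greater than $\tau$.

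**Lemma 1.** *There is a universal constant $c_0\ge4$ such that, for every $\tau\ge L/\sqrt n$, some randomized online rule has the following property. It starts with $Z_0=0$ and answers each fence $I_i$ by a number $Z_i\notin I_i$, chosen from finitely many values. On every $L$-passable sequence of fences,*

$$\mathbb E\sum_i|Z_i-Z_{i-1}|\le c_0L\log^2n.$$

The proof is in Appendix A.2. We call this rule the *evader* and fix

$$M=c_0L\log^2n,\qquad \tau=\frac M{\sqrt n},\qquad \theta=\frac nM,\qquad \lambda=\frac n{50M^2}=\frac1{50\tau^2}.$$

Note that $M\ge4n$ and $1\le\tau\le M$.

Let $Z$ be the evader's latest answer and $m$ its expected total movement so far. The *potential* is

$$\Phi(x,y)=x-\theta\,\mathbb E|y-Z|+\lambda y^2+\theta m.$$

The robot computes these expectations and draws no random bits. The fences are therefore determined by the scene, and Lemma 1 applies to them. Steering a deterministic strategy by the expected behavior of a randomized one is in the spirit of [2].

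We need four properties of $\Phi$.

**(P1)** Presenting a new fence does not decrease $\Phi$ at any point. This is the triangle inequality.

**(P2)** For $|y|\le25M$, the potential is $\frac12$-Lipschitz in $y$, because $\theta+50\lambda M=2\theta\le\frac12$.

**(P3)** On the closure of the latest fence, $\mathbb E|y-Z|$ is an affine function of $y$, because $Z$ lies outside the fence.

**(P4)** Suppose $m\le M$, $x\le n$, $|y|\le25M$ and $\Phi(x,y)\ge0$. Then $\Phi(x,y)\le3n$, and $(x,y)$ lies in the box

$$\mathcal B=[-2n,n]\times[-6M,6M].$$

Indeed, $\mathbb E|y-Z|\ge|y|-m$ and $\lambda y^2\le\theta|y|/2$. These give $\Phi(x,y)\le x+2n-\theta|y|/2$, which implies both claims.

### 3.2 Phase 1: Learning a Way Around the Obstacle

Write an obstacle as

$$O=\{(x,y):\ a\le y\le b,\ \ x^-(y)\le x\le x^+(y)\}.$$

The open interval $(a,b)$ is its *range*. The function $x^-$ is convex and $x^+$ is concave. The width $x^+-x^-$ is concave and is at least 1 somewhere. An *exit* is a boundary point of the form $(x^+(y),y)$, or one at height $a$ or $b$. The ray to the right from an exit misses the interior of $O$.

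Suppose that the robot, moving to the right, is blocked by $O$ at $p=(x_0,y_0)\in\mathcal B$. Put $q=(x^+(y_0),y_0)$ and $w=|pq|$. The points $p$ and $q$ split $\partial O$ into an upper and a lower arc.

Given a starting radius $\delta\in(0,1]$, the robot makes *attempts* with $u=\delta,2\delta,4\delta,\dots$ Let $Q_u$ be the axis-parallel square with center $p$ and side $2u$. In an attempt, the robot follows each arc from $p$ until it reaches $q$ or $\partial Q_u$, and returns to $p$. By convexity this costs $O(u)$. The attempt *succeeds* if one of the two walks ends in $q$ or on the right side of $Q_u$.

**Lemma 2.** *If the attempt with radius $u$ fails, then $[y_0-u,y_0+u]\subseteq[a,b]$, and the robot has visited $(x^-(y),y)$ for all $y$ in this interval.*

*Proof.* Suppose the upper walk ends on the left side of $Q_u$. Convexity of $x^-$ then confines the lower arc to the wedge $x-x_0\ge y_0-y\ge0$. This wedge meets $\partial Q_u$ only in the right side, so the attempt would succeed. Hence the upper walk ends on the top side, having risen along the graph of $x^-$. The lower walk is symmetric. ∎

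If an attempt with $u\ge8M$ fails, the robot *abandons* its guess. Thus $u<16M$ always holds. Otherwise Phase 1 ends with the first success, at total cost $O(u)$.

### 3.3 Phase 2: The Hybrid Approach

Let $u$ be the successful radius. The obstacle is *safe* in the following two cases, of which the robot uses the first that applies.

**(S1)** *A walk ended at a point $z$ on the right side of $Q_u$.* The robot goes to $z$. If $z$ is not an exit, it lies on the graph of $x^-$. The robot then continues along this graph, away from height $y_0$, until it reaches height $a$ or $b$.

**(S2)** *A walk ended in $q$, and $u=\delta$ or $u\le12\tau w$.* The robot goes to $q$.

Otherwise the obstacle is *critical*. In this case one whole arc lies in $Q_u$. We assume it is the upper one; the other case is the mirror image. Put $d=b-y_0$. Since the attempt with radius $u/2$ failed,

$$u/2\le d\le u,\qquad y_0-a\ge u/2,\qquad w<\frac u{12\tau}.\tag{3}$$

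**Lemma 3.** *A critical obstacle satisfies $y_0-a\ge2\tau$.*

*Proof.* For $u\ge4\tau$ this follows from (3). Let $u<4\tau$, so that $w<1/3$. Let $y^*$ be a height at which the width is at least 1. If $y^*>y_0$, concavity of the width gives

$$w\ge\frac{y_0-a}{y^*-a}\ge\frac{u/2}{u/2+u}=\frac13,$$

a contradiction. So $y^*<y_0$, and concavity gives $w\ge d/(b-y^*)\ge d/(b-a)$. Thus $b-a\ge d/w>6\tau$, whereas $d<4\tau$. ∎

Let $h$ be the multiple of $\tau$ for which $d'=y_0-h$ lies in $[\tau,2\tau)$. We call $h$ the *foot* of $O$. By Lemma 3 it belongs to the range of $O$. The robot presents the fence $(h,b)$ to the evader. If now $m>M$, it abandons its guess.

Otherwise it chooses between two exits: the *tip* $(x^-(b),b)$, which it has already visited, and the point $(x^+(h),h)$. Let $\Lambda$ be the affine function with $\Lambda(y_0)=x_0$ and $\Lambda(b)=x^-(b)$. By (3) its slope has absolute value at most 2. Convexity of $x^-$ gives

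$$x^+(h)\ge x^-(h)\ge\Lambda(h).\tag{4}$$

By (P3) there is a number $\beta$, which the robot can compute, such that

$$\Phi\bigl(\Lambda(y_0+z),\,y_0+z\bigr)-\Phi(p)=\beta z+\lambda z^2\qquad(-d'\le z\le d).\tag{5}$$

If $\beta+\lambda d\ge-\beta+\lambda d'$, the robot goes to the tip. Otherwise it goes to $q$ and follows the graph of $x^+$ to height $h$.

The walk from $q$ to height $h$ costs $O(u+\tau)$. To see this, note that by concavity the slope of $x^+$ below $y_0$ is at least $(x^+(b)-x^+(y_0))/d\ge-4$. So the descending robot moves right by at most $4d'$ in total. By (4) it ends at most $u+2d'$ to the left of $q$. Hence it moves left by at most $u+6d'$ in total.

**Lemma 4.** *If the robot reaches the wall or abandons its guess while handling $O$, it walks $O(M)$ on this obstacle. Otherwise it arrives at an exit with $|y|\le22M$, the potential at its position grows by some $G\ge0$, and it walks $O(\tau G+\delta)$.*

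*Proof.* In case (S1), convexity shows that beyond $z$ the abscissa grows at least as fast as the height changes. Let $g$ be the total advance in $x$. Then $g\ge u$, the height changes by at most $g$, and the cost is $O(g)$. Since $p\in\mathcal B$ and the robot stops at the wall, $g\le3n\le M$. Property (P2) gives $G\ge g/2$.

In case (S2) we have $G=w$, and the cost is $O(u)=O(\tau w+\delta)$.

In the critical case, presenting the fence does not decrease $\Phi(p)$, by (P1). The two numbers that the robot compares add up to $\lambda(d+d')$, so the larger one is at least $\lambda(d+d')/2$. If the robot goes to the tip, it pays $O(u)$, and (5) gives

$$G\ge\frac{\lambda d(d+d')}2\ge\frac u{200\tau}.$$

If it goes to height $h$, it pays $O(u+\tau)$, and (4) and (5) give

$$G\ge\frac{\lambda d'(d+d')}2\ge\frac{u+\tau}{200\tau}.$$

In all cases, whether or not the step is completed, the cost is $O(u+\tau+n)=O(M)$. The height changes by at most $\max(u,2\tau,3n)\le16M$. ∎

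The slope of the obstacle enters (5) only through $\beta$, which cancels when the two alternatives are added. This is why slanted edges do no harm.

## 4 General Case: Any Number of Obstacles

With a fixed guess, the robot starts in $s$ and alternates between moving right and passing the obstacle that blocks it. We first relate the resulting fences to the optimal path.

### 4.1 Shortest Paths and Fences

The next lemma rests on the translation order of convex sets, due to Guibas and Yao [10]. We include the short argument.

**Lemma 5.** *The obstacles $O_1,O_2,\dots$ that block the robot are distinct. If $i<j$ and $y$ lies in the ranges of both $O_i$ and $O_j$, then $x_i^+(y)\le x_j^-(y)$.*

*Proof.* If the ranges of two different obstacles overlap, then by continuity the same one is on the left at all common heights. Write $O\prec O'$ if this is $O$.

The robot reaches $O_{i+1}$ horizontally from an exit of $O_i$, at some height $y$. So the two obstacles differ and their ranges overlap. Since $x_i^-(y)<x_{i+1}^+(y)$, we have $O_i\prec O_{i+1}$.

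It remains to show that $\prec$ has no cycle. A shortest cycle has at least three members. Let $O'$ be the one with the lowest top, and let $O\prec O'\prec O''$ be consecutive. Heights just below the top of $O'$ lie in all three ranges. Thus $O\prec O''$, which shortens the cycle, a contradiction. ∎

**Lemma 6.** *Take any subsequence of the blocking obstacles, renumbered $O_1,\dots,O_k$. For each $i$, let $I_i$ be an open interval in the range of $O_i$ on which $x_i^-<n$. If $\mathrm{OPT}\le L$, then $I_1,\dots,I_k$ is $L$-passable.*

*Proof.* Let $(x(\sigma),y(\sigma))$, $0\le\sigma\le1$, be an optimal path. Put $\mu_i=(x_i^-+x_i^+)/2$. The times with $y(\sigma)\in I_i$ split into two relatively open sets: $U_i$, where $x(\sigma)<\mu_i(y(\sigma))$, and $W_i$, where $x(\sigma)>\mu_i(y(\sigma))$. They have three properties.

- We have $1\notin U_i$, because $x(\sigma)\le x_i^-(y(\sigma))<n$ on $U_i$.
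- We have $0\notin W_i$. The very first blocking obstacle has $0$ in its range and $x^-(0)\ge0$. By Lemma 5, $x^-(0)\ge0$ also holds for every later one whose range contains $0$.
- For $j\le i$ we have $U_j\cap W_i=\emptyset$, again by Lemma 5.

Let $\sigma_i=\sup(\{0\}\cup U_1\cup\dots\cup U_i)$. These times are nondecreasing. The first property and openness give $\sigma_i\notin U_i$. If $\sigma_i\in W_i$, then $\sigma_i>0$, so the open set $W_i$ meets some $U_j$ with $j\le i$. This is impossible.

Hence $f_i=y(\sigma_i)$ lies outside $I_i$, and $\sum_i|f_i-f_{i-1}|\le\mathrm{OPT}$. ∎

### 4.2 The Algorithm: CONAV

The condition $x_i^-<n$ needs attention. Part of a fence is only inferred, and the obstacle might cross the wall there. Checking every fence would be too expensive, but one check per foot turns out to be enough.

CONAV runs *rounds* with $L=n,2n,4n,\dots$ and halts as soon as the robot touches the wall. Each round starts in $s$ with a fresh evader and has two steps.

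**1. Advancing.** Move right until blocked. Handle the $j$-th blocking obstacle of the round as in Section 3, with $\delta=2^{-j}$. Repeat until the guess is abandoned.

**2. Returning and inspecting.** Retrace the path to $s$. For each height $h$ that served as a foot in this round, interrupt the return at the obstacle that was the last to have foot $h$. Walk from its point $q$ along the graph of $x^+$ to height $h$, and back.

By Lemma 5, every round is finite.

### 4.3 The Competitive Factor

**Theorem 2.** *CONAV is a deterministic tactile strategy that reaches a wall at distance $n$ among arbitrary convex obstacles with competitive ratio $O(\sqrt n\log^2n)$.*

*Proof.* We first bound the cost of a round. Initially $\Phi(s)=0$. A move to the right increases the potential by its length. After each completed obstacle we have $m\le M$. So, by induction with Lemma 4 and (P4), each completed move ends in $\mathcal B$ with potential between $0$ and $3n$.

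The gains therefore add up to at most $3n$. By Lemma 4, advancing costs

$$O\Bigl(\tau n+\sum_j2^{-j}+M\Bigr)=O(M\sqrt n).$$

Retracing costs the same.

All feet are multiples of $\tau$ in $[-8M,8M]$, so there are $O(\sqrt n)$ inspections. They concern different obstacles, and each costs $O(u+\tau)$. The terms $O(u)$ can be charged to Phase 1 at the respective obstacle, where the robot walked at least $u/2$. The terms $O(\tau)$ add up to $O(M)$. Thus a round costs $O(M\sqrt n)=O(L\sqrt n\log^2n)$.

Next we show that a round with $L\ge\mathrm{OPT}$ reaches the wall. Suppose it does not. Then the guess was abandoned, for one of two reasons.

*An attempt with $u\ge8M$ failed.* By Lemma 2, the interval $(y_0-u,y_0+u)$ lies in the range of the obstacle, and $x^-<n$ on it. By Lemma 6, this single interval is $L$-passable. But it contains $(-2M,2M)$, and $L<2M$, a contradiction.

*The evader's expected movement exceeded $M$.* For each foot $h$, the inspection showed that the last obstacle with this foot has $x^+(h)<n$. By Lemma 5, every obstacle with foot $h$ has $x^-(h)<n$. The robot has visited the tip at the other end of each fence, so $x^-<n$ holds there too. By convexity, $x^-<n$ on every fence. Lemma 6 shows that the fences are $L$-passable, and Lemma 1 gives $m\le M$, a contradiction.

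Since $\mathrm{OPT}\ge n$, the last round has $L<2\,\mathrm{OPT}$. Summing the geometric series of round costs completes the proof. ∎

## 5 Conclusion and Future Work

Among aligned rectangles, walls and points are equally hard to reach deterministically. Among convex obstacles they are not. For a wall, the competitive ratio lies between $\Omega(\sqrt n)$, by [13], and $O(\sqrt n\log^2n)$. For a point it is $\Omega(n)$, and it is $\Theta(n)$ for rectangles of arbitrary orientation.

Two gaps remain. We do not know whether the logarithmic factor for the wall is necessary; it enters only through Lemma 1. Also, our linear upper bound for point targets covers rectangles only. Arbitrarily many needles can cross the segment $st$, so general convex obstacles require a further argument.

## A Appendix

### A.1 Point Targets among Rectangles (Theorem 1, Part 2)

We combine the line-following rule of [11] with doubling. The robot walks along $st$. When the $j$-th rectangle $R$ blocks it at $p$, it searches $\partial R$ in both directions for the point $q$ where $st$ leaves $R$, starting with step length $2^{-j}$. This costs $O(e+2^{-j})$, where $e$ is the length of the shorter boundary arc from $p$ to $q$.

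If $p$ and $q$ lie on adjacent sides, then $e\le\sqrt2\,|pq|$. These rectangles cost $O(n)$ in total.

Otherwise $|pq|\ge1$, which happens at most $n$ times. The segment $ps$, an optimal path and the segment $tq$ together join $p$ to $q$ outside the interior of $R$. The nearest-point projection onto $R$ maps this curve into $\partial R$ without lengthening it. Hence $e\le\mathrm{OPT}+n\le2\,\mathrm{OPT}$, and the total cost is $O(n\cdot\mathrm{OPT})$. ∎

### A.2 The Evader (Proof of Lemma 1)

In a *metrical task system*, an algorithm starts at a point $z_0$ of a finite metric space $X$. In step $i$ it receives a function $c_i:X\to\mathbb R_{\ge0}$, chooses $z_i\in X$ and pays $\operatorname{dist}(z_{i-1},z_i)+c_i(z_i)$. Let $\mathrm{opt}$ denote the offline minimum.

**Theorem ([6, 7]).** *There is a randomized online algorithm whose expected cost on every fixed input is $O(\log^2(|X|+1))\cdot(\mathrm{opt}+\operatorname{diam}X)$.*

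This form of the additive term follows from the finely competitive bound of [7], with $\kappa=1$, and the tree embedding of [8].

*Proof of Lemma 1.* Let $X$ be the set of multiples of $\tau/4$ in $[-L,L]$, and let $z_0=0$. Then $|X|\le8\sqrt n+1$ and $\operatorname{diam}X\le2L$.

Each $z\in X$ has an *agent* with a resting position $r_i(z)$ in $J_z=[z-\tau/2,z+\tau/2]$. Initially $r_0(z)=z$. The agent answers the fence $I_i$ by a number $e_i(z)\notin I_i$:

- If $r_{i-1}(z)\notin I_i$, the answer is $r_{i-1}(z)$.
- Otherwise the answer is the endpoint of $I_i$ that lies on the same side of the midpoint of $I_i$ as $z$, with ties broken upwards.

Put $c_i(z)=|e_i(z)-r_{i-1}(z)|$, and let $r_i(z)$ be the point of $J_z$ nearest to $e_i(z)$. Then $|e_i(z)-r_i(z)|\le c_i(z)$.

Run the task system algorithm on these costs and output $Z_i=e_i(z_i)$. For $z\ne z'$, the two resting positions differ by at most $|z-z'|+\tau\le5|z-z'|$. Therefore

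$$|Z_i-Z_{i-1}|\le c_{i-1}(z_{i-1})+5|z_i-z_{i-1}|+c_i(z_i),$$

where the first term is absent for $i=1$. So the evader moves at most five times the task system cost. It remains to show that $\mathrm{opt}\le8L$ for an $L$-passable sequence.

Let $f_0,f_1,\dots$ witness passability. All these numbers lie in $[-L,L]$. If $f_i\in J_z$, we claim that

$$c_i(z)=|r_{i-1}(z)-f_i|-|r_i(z)-f_i|.\tag{6}$$

This is clear if $r_{i-1}(z)\notin I_i$. Otherwise, note that $f_i$ is more than $\tau/2$ away from the midpoint of $I_i$, and hence on the same side of it as $z$. So $e_i(z)$ lies between $r_{i-1}(z)$ and $f_i$. In particular $e_i(z)\in J_z$, so $r_i(z)=e_i(z)$, and (6) follows.

Our offline solution stays at its current $z$ as long as $f_i\in J_z$. When this fails, it switches to a point of $X$ within distance $\tau/4$ of $f_i$. By (6), its service cost during one stay is at most $\tau$ plus the movement of $f$ during that stay. For the first stay the term $\tau$ is not needed, since $r_0(0)=f_0$.

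Consider a switch, and let $v$ be the movement of $f$ since the previous switch, or since the start. Then $v>\tau/4$. The switch costs at most $v+\tau/2\le3v$, and the extra term $\tau$ of the new stay is at most $4v$. Altogether $\mathrm{opt}\le L+7L=8L$. ∎
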